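# The distribution of nonlinear complexity of periodic binary sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear complexity of a sequence is the least number of stages in a feedback shift register that produces it. The number of $n$-periodic binary sequences with nonlinear complexity $\omega$ is known exactly for $\omega\ge\lfloor 3n/4\rfloor$. This paper gives an explicit asymptotic formula, with relative error tending to zero, for all smaller $\omega$ such that $\omega-\log_2n-\log_2\log_2n\to\infty$. The same expression counts the sequences whose period is close to the maximum $2^\omega$, which extends de Bruijn's formula. It follows that, up to shifts, the total number of periodic binary sequences with nonlinear complexity $\omega$ is asymptotic to $\sqrt{\pi}\,2^{2^{\omega-1}-\omega/2}$.

**Keywords:** Periodic sequence, nonlinear complexity, enumeration, de Bruijn graph, cluster expansion.

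## 1 Introduction

A keystream should not be reproducible by a short feedback shift register, whether the feedback is linear or not. Nonlinear complexity, introduced by Jansen and Boekee [9], measures this property. To use it as a test of randomness, one needs its distribution. Let $\mathcal P(n,\omega)$ be the set of shift classes of binary sequences with least period $n$ and nonlinear complexity $\omega$, where $\log_2n\le\omega\le n-1$. Determining $|\mathcal P(n,\omega)|$ is equivalent to the classical problem of counting the cycles of each length in the de Bruijn graphs.

Exact results are available at the two extremes. De Bruijn's formula [4] gives $|\mathcal P(2^\omega,\omega)|=2^{2^{\omega-1}-\omega}$. Short cycles of de Bruijn graphs were counted by Bryant and Christensen [3] and by Wan, Xiong and Yu [19]. The sequences with $\omega=n-1$ and $\omega=n-2$ were described in [17, 20]. Recently, Yuan, Li and Zeng [21] found the structure and number of the sequences with $\omega\ge\lfloor3n/4\rfloor$, and pointed out that the general distribution is open.

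Between these extremes, Maurer [12] showed that almost all sequences have complexity close to $2\log_2n$, and Erdmann and Murphy [7] proposed an approximate distribution. Poisson limit theorems for repeats in random words [22] describe this typical range. For nonperiodic words, Elishco et al. [6] showed that forbidding repeats of length $a\log_2n$, with $a>1$, does not change the exponential growth rate. These results do not give the count up to a factor $1+o(1)$ throughout the tails of the distribution.

In this paper we obtain such a count. It is expressed through

$$\Psi(n,k)=\sum_{j=2}^{k}a_j\frac{n^j}{2^{k(j-1)}}=\frac{n^2}{4\cdot2^k}+\frac{n^3}{8\cdot4^k}+\frac{n^4}{96\cdot8^k}+\cdots,\tag{1}$$

where the $a_j$ are explicit constants. Theorem 1 states that

$$|\mathcal P(n,\omega)|\sim\frac{2^n}{n}\left(e^{-\Psi(n,\omega)}-e^{-\Psi(n,\omega-1)}\right)$$

whenever $\omega\le3n/4$ and $\omega-\log_2n-\log_2\log_2n\to\infty$. Theorem 2 states that

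$$|\mathcal P(2^\omega-L,\omega)|\sim2^{2^{\omega-1}-\omega}\,e^{-\Psi(L,\omega)}$$

whenever $L\to\infty$ and $L\le2^\omega/\omega^{100}$. Theorem 3 gives the asymptotic number of all periodic sequences with nonlinear complexity $\omega$, and hence of all cycles in the de Bruijn graph.

The main tool is the cluster expansion of statistical mechanics [10, 13, 15]. Expansions to all orders for other avoidance probabilities appear in [14]. Lempel's homomorphism [11] is used to show that the coefficients stabilize as the register grows. The determinant in Section 5 is a form of the matrix-tree method for de Bruijn sequences; see [5].

Section 2 collects notation and tools. Section 3 estimates the probability that random words contain no repeated window. Sections 4 and 5 count the sequences with a given period and with a given nonlinear complexity, respectively, and Section 6 concludes. Three technical proofs are placed in Appendices A–C.

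## 2 Preliminaries

Throughout, $\log$ has base 2, $k$ is a sufficiently large integer, and $N=2^k$. The letters $c,C$ denote positive absolute constants, which may change from line to line. Random words have independent uniform binary letters.

**Definition 1** ([9]). The nonlinear complexity of a sequence $(s_i)$ is the least $k$ for which some function $f$ satisfies $s_{i+k}=f(s_i,\dots,s_{i+k-1})$ for all $i$.

A *window* of a linear or cyclic word consists of $k$ consecutive positions. Two different windows *collide* if they carry the same word. A sequence of least period $n$ has nonlinear complexity at most $k$ exactly when no two of its $n$ windows collide. Let $B(n,k)$ be the number of shift classes of such sequences, and let $Q(n,k)$ be the probability that a random cyclic word of length $n$ has no collision. Then

$$B(n,k)=\frac{2^n}{n}Q(n,k),\qquad|\mathcal P(n,\omega)|=B(n,\omega)-B(n,\omega-1).\tag{2}$$

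The constants in (1) are defined as follows.

**Definition 2.** Let $u_1,\dots,u_j,v_1,\dots,v_j$ be independent random infinite words. For a pair $e=\{i,i'\}$, let $l_e$ be the length of the longest common prefix of $u_i,u_{i'}$, and $r_e$ that of $v_i,v_{i'}$. For a graph $G$ on $\{1,\dots,j\}$ and $d\in\mathbb Z$, let $p_G(d)$ be the probability that

- neither all the $u_i$ nor all the $v_i$ begin with the same letter, and
- $l_e+r_e\ge d$ for every edge $e$ of $G$.

Put

$$R(G)=\sum_{d\in\mathbb Z}2^{(j-1)d}p_G(d),\qquad a_j=\frac1{j!}\sum_G(-1)^{|G|+1}R(G).$$

Here $|G|$ is the number of edges, and $G$ runs over the 2-connected graphs on $\{1,\dots,j\}$. A single edge counts as 2-connected.

Convergence of $R(G)$ is part of Lemma 8. We need three elementary facts.

**Lemma 1.** Fix two positions in one random cyclic word, or in two independent ones. The probability that the periodic sequences read from these positions agree in their first $\ell$ terms without being identical is at most $2^{-\ell}$.

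*Proof.* The sum $\lambda_i$ of the two $i$-th terms is a linear form in the letters. If $\lambda_0,\dots,\lambda_{\ell-1}$ are linearly independent, they all vanish with probability $2^{-\ell}$. Otherwise one of them is a combination of its predecessors. Rotating the words shifts this relation, so the first $\ell$ forms span all the others. ∎

**Lemma 2.** Condition independent random linear words on a set of collisions that forms a spanning tree on the words. Write the words as rows, aligned so that each of these collisions is between windows in the same columns. Then two windows starting in different columns collide with probability $2^{-k}$, and any two windows are complementary with probability at most $2^{-k}$.

*Proof.* The columns are independent, and each splits into classes carrying independent uniform bits. For windows starting in different columns, each successive letter equation involves a new column. For windows in the same columns, each equation of complementarity has probability $0$ or $1/2$. ∎

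**Lemma 3.** In a cyclic word of length $T$, at most $T\log T/(2k)$ words of length $k-1$ occur followed by both letters.

*Proof.* Read $X_1,\dots,X_k$ from a uniformly chosen position. By stationarity, the entropies satisfy $kH(X_k\mid X_1,\dots,X_{k-1})\le H(X_1,\dots,X_k)\le\log T$. Each word in question contributes at least $2/T$ to the conditional entropy. ∎

The next two results are standard.

**Lemma 4** ([15]). For a finite multigraph, the sum of $(-1)^{|F|}$ over its connected spanning edge sets $F$ is at most the number of spanning trees in absolute value.

Consider a finite set of *polymers* $V$ with complex weights $w(V)$ and a reflexive symmetric relation $\nsim$, called incompatibility. Let $\Xi$ be the sum of $\prod w(V)$ over all sets of pairwise compatible polymers. The monomials in the Taylor series of $\ln\Xi$ are indexed by *clusters*, that is, multisets of polymers connected under $\nsim$. The coefficient of a monomial depends only on the multiplicities and incompatibilities within its cluster.

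**Lemma 5** ([10, 18]). Suppose that $a\ge0$ and $\sum_{V'\nsim V}|w(V')|e^{a(V')}\le a(V)$ for all $V$. Then the series converges absolutely to $\ln\Xi$. The terms whose clusters contain a polymer incompatible with $V$ have total absolute value at most $a(V)$.

## 3 The probability that all windows are distinct

Both enumeration theorems rest on the following result.

**Proposition 1.** Consider $s$ independent random words, each linear or cyclic and each with at least $4k$ windows. Let $L$ be the total number of windows, and suppose that $\alpha=L/N\le c/k$. Let $\mathcal D$ be the event that there is no collision, within or between the words. Then:

(i) $\ln\Pr(\mathcal D)=-\Psi(L,k)+O(sk\alpha)$.

(ii) Conditionally on $\mathcal D$, any $i$ pairwise disjoint windows carry prescribed words with probability at most $(2/N)^i$.

(iii) $|a_j|\le C^jk^{j-2}$ for $2\le j\le k$. In particular, $\Psi(L,k)=(1+O(\alpha))L^2/(4N)$ and $\partial\Psi/\partial L=O(\alpha)$.

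We first prove (i) with coefficients that depend on $k$, and then remove this dependence.

### 3.1 A convergent expansion

Fix $b\in\{k,k+1\}$. Split the windows of each word into *blocks* of $b$ consecutive windows, adding any remainder to the last block. Windows in distinct nonadjacent blocks are disjoint. Let $M$ be the number of blocks, and put

$$\delta=k^2/N,\qquad\xi=M\delta\le k\alpha.$$

A polymer is a nonempty set $V$ of blocks. Its *runs* are its maximal sets of consecutive blocks within one word. Two polymers are incompatible if they contain equal or adjacent blocks.

A set $F$ of pairs of windows is *admissible* for $V$ if its windows occupy exactly the blocks of $V$ and its pairs connect all runs of $V$. Define

$$w(V)=\sum_{F\text{ admissible}}(-1)^{|F|}\Pr(\text{every pair in }F\text{ collides}).$$

Inclusion–exclusion and independence give $\Pr(\mathcal D)=\Xi$.

Call $V$ *regular* if it does not contain the last block of any word. Its runs are then independent linear words, so $w(V)$ depends only on their lengths.

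**Lemma 6.** Let $V$ have $v$ blocks and $\rho$ runs.

(i) With $m=\max(0,\lceil v/6\rceil-\rho+1)$,
$$|w(V)|\le C^v(\rho-1)!\,\delta^{\rho-1}(v\delta)^m.$$

(ii) Let $b=k+1$ and let $V$ be regular. Let $w'(V)$ be the weight for the same block and run lengths, but with windows of length $k+1$. With $m'=\max(0,\lceil v/6\rceil-\rho)$,
$$|2^{\rho-1}w'(V)-w(V)|\le C^v(\rho-1)!\,\delta^{\rho}(v\delta)^{m'}.$$

The proof is in Appendix A.

For a cluster $\mathcal C$, let $\phi(\mathcal C)$ be its term in $\ln\Xi$. Its *size* is $v(\mathcal C)=\sum|V|$ and its *order* is $d(\mathcal C)=\sum(\rho(V)-1)$, where both sums run over its polymers with multiplicity. Since a cluster is connected, the union of its polymers has at most $d(\mathcal C)+1$ runs.

At most $v2^vM^{\rho-1}/(\rho-1)!$ polymers with $v$ blocks and $\rho$ runs contain a given block. Let $z\ge1$ and $z\xi\le\xi_0$, where $\xi_0$ is a small absolute constant. By Lemma 6(i), the polymers containing a given block satisfy

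$$\sum_V|w(V)|z^{\rho(V)-1}e^{2|V|}\le\sum_{v\ge1}C^v(z\xi)^{\lceil v/6\rceil}\le C_1z\xi.$$

Apply Lemma 5 to the weights $w(V)z^{\rho(V)-1}e^{|V|}$, with $a(V)=3C_1z\xi|V|\le|V|$. The clusters containing a given block then satisfy

$$\sum_{\mathcal C}|\phi(\mathcal C)|\,z^{d(\mathcal C)}e^{v(\mathcal C)}\le Cz\xi.\tag{3}$$

**Lemma 7.** There are polynomials $\Phi_{k,b}(\alpha)=\sum_{j=2}^ba_j(k,b)\alpha^j$ such that, in the setting of Proposition 1,

$$\ln\Pr(\mathcal D)=-N\Phi_{k,b}(\alpha)+O(sk\alpha).\tag{4}$$

Their coefficients satisfy

$$|a_j(k,b)|\le C^jk^{j-2},\qquad|a_j(k+1,k+1)-a_j(k,k+1)|\le(Ck)^j/N.\tag{5}$$

*Proof.* By (3), clusters containing a nonregular polymer contribute $O(s\xi)$. Clusters of size greater than $b$ contribute $O(M\xi e^{-b})=O(\xi)$. We discard both kinds.

Take $j$ separate labelled intervals of blocks. Sum $\phi(\mathcal C)/j!$ over all lengths of these intervals and all clusters of regular polymers, of order $d$ and size $v\le b$, whose union is exactly these intervals. Denote the result by $g(j,d,v)$, and the corresponding sum of absolute values by $\bar g(j,d,v)$.

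To bound $\bar g$, use an auxiliary linear word with $4v$ blocks. The intervals can be placed in it, pairwise nonadjacent and avoiding the last block, in at least $v^j$ ways. Apply (3) to this word, first with $z=\xi_0/(4v\delta)$ and then with $z=1$. This gives

$$\bar g(j,d,v)\le Ce^{-v}v^{d+1-j}(C\delta)^d,\qquad\bar g(1,0,v)\le Cve^{-v}\delta.\tag{6}$$

In the original words, the number of placements is at most $M^j$ and equals $M^j-O(sv^2M^{j-1})$. By (6), the terms with $d=0$ contribute $O(\xi)$. So do those with $j\le d$, because

$$M^j\bar g(j,d,v)\le Cve^{-v}(C\xi)^j(Cv\delta)^{d-j}.$$

For the remaining terms, $j=d+1\ge2$, and replacing the number of placements by $M^j$ costs $O(s\xi)$ in total. Hence

$$\ln\Pr(\mathcal D)=\sum_{j=2}^bg_jM^j+O(s\xi),\qquad g_j=\sum_{v\le b}g(j,j-1,v),\qquad|g_j|\le(C\delta)^{j-1}.$$

Since $M=L/b-O(s)$, we obtain (4) and the first bound in (5) by setting $a_j(k,b)=-N^{j-1}g_j/b^j$.

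Now let $b=k+1$. In the auxiliary words, give regular polymers the weights $w+t(2^{\rho-1}w'-w)$ and all other polymers weight zero. By Lemma 6(ii), the derivation of the first bound in (6) remains valid for complex $|t|\le\xi_0/\delta$, provided $\xi_0$ was chosen small enough. Thus $g_j(t)$ is a polynomial bounded by $(C\delta)^{j-1}$ on this disc, and Cauchy's estimate gives $|g_j(1)-g_j(0)|\le(C\delta)^j$.

Every cluster in $g_j$ has order $j-1$. Therefore $g_j(1)$ is $2^{j-1}$ times the value of $g_j$ for windows of length $k+1$. The second bound in (5) follows. ∎

### 3.2 Removing the dependence on the window length

**Lemma 8.** For each fixed $j$, the series in Definition 2 converge and $a_j(k,k)\to a_j$ as $k\to\infty$. Moreover, $a_2=1/4$, $a_3=1/8$ and $a_4=1/96$.

The proof is in Appendix B.

**Proof of Proposition 1.** Write $\Phi_k=\Phi_{k,k}$. Apply (4) to a single word with both values of $b$, and then use (5). For a small constant $c_1$, this gives

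$$|\Phi_{k+1}(\alpha)-\Phi_k(\alpha)|\le Ck\alpha2^{-k}\qquad(0\le\alpha\le c_1/k).\tag{7}$$

At first (7) is obtained only for $\alpha=L/N$ with integers $L\ge4k$. It extends to the whole interval because both polynomials are $O(\alpha^2)$ and have derivative $O(\alpha)$.

We use the two-constants theorem [16] in the following form. There is an absolute $\theta>0$ such that an analytic function bounded by $1$ on $|u|\le2$, and by $\varepsilon\le1$ on $[0,1]$, is bounded by $\varepsilon^\theta$ on $|u|\le1$. Applied to $(\Phi_{k+1}-\Phi_k)(c_1u/k)$ and combined with Cauchy's estimate, it yields

$$|a_j(k+1,k+1)-a_j(k,k)|\le C(k/c_1)^j2^{-\theta k}.$$

Put $K=Ak$, where $A$ is a large absolute integer. By Lemma 8, for $j\le k$,

$$|a_j(K,K)-a_j|\le C(k/c_1)^j\sum_{h\ge K}(h/k)^k2^{-\theta h}\le(k/c_1)^j/N.\tag{8}$$

Together with (5), this proves (iii).

Let $k\alpha\le c$, with $c$ small in terms of $A$ and $c_1$. Summing (7) from $k$ to $K-1$ gives $\Phi_k(\alpha)=\Phi_K(\alpha)+O(k\alpha/N)$. By (5), the terms of $\Phi_K$ of degree greater than $k$ sum to $O(k\alpha/N)$. By (8), replacing its other coefficients by the $a_j$ also costs $O(k\alpha/N)$. Now (4) gives (i).

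For (ii), the $i$ windows overlap windows from at most $3i$ blocks. Let $\mathcal D'$ be the event that there is no collision among the other blocks. It is independent of the $i$ windows, and (3) gives $\Pr(\mathcal D')\le e^{O(i\xi)}\Pr(\mathcal D)\le2^i\Pr(\mathcal D)$. Since $\mathcal D\subseteq\mathcal D'$, the claim follows. ∎

## 4 Enumeration of sequences with a given period

**Theorem 1.** For all sufficiently large $n$ and all positive integers $\omega\le3n/4$ with $\omega n\le c2^\omega$,

$$|\mathcal P(n,\omega)|=\frac{2^n}{n}\left(e^{-\Psi(n,\omega)}-e^{-\Psi(n,\omega-1)}\right)\left(1+O\left(\frac{\omega n}{2^\omega}+\frac{\log n}{n}\right)\right).$$

Proposition 1 will handle $\omega\le100\log n$. For larger $\omega$, we show that the longest repeat is almost always unique.

**Lemma 9.** If $100\log n\le\omega\le3n/4$, then $|\mathcal P(n,\omega)|=(n+O(\log n))2^{n-\omega-2}$.

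*Proof.* Consider the triples $(x,i,d)$, where $x$ is a cyclic word of length $n$, $i\in\mathbb Z_n$ and $0<d<n$, such that

$$x_{i+p}=x_{i+p+d}\quad(0<p<\omega),\qquad x_{i+p}\ne x_{i+p+d}\quad(p=0,\omega).\tag{9}$$

Every word of least period $n$ and nonlinear complexity $\omega$ occurs in at least two triples, of the form $(x,i,d)$ and $(x,i+d,n-d)$. Conversely, suppose that (9) gives the only pair of equal factors of length $\omega-1$ in $x$. Then $x$ has least period $n$ and complexity $\omega$, and it occurs in exactly two triples.

Put $h=\lceil8\log n\rceil$, and let $\|y\|$ be the distance from $y$ to $n\mathbb Z$. Call $d$ *generic* if $\|md\|>3h$ for $1\le m\le4$. There are $O(\log n)$ other values of $d$, and for each of them (9) has probability at most $2^{1-\omega}$ by Lemma 1. It therefore suffices to prove two claims for generic $d$: that (9) has probability $2^{-\omega-1}$, and that, given (9), another pair of equal factors has probability $O(n^{-2})$.

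We use the following observation.

$(\ast)$ If $m\ge1$ and $\|md\|\le h$, then the points $p,p+d,\dots,p+(m-1)d$ meet every arc of length $n/4-3h$.

Indeed, write $md=an+\epsilon$ with $|\epsilon|\le h$, and put $m'=m/\gcd(a,m)$. Every vertex of the regular $m'$-gon through $p$ lies within $h$ of one of the points. Since $\|m'd\|\le h$, we have $m'\ge5$, which proves $(\ast)$.

Take $i=0$ and $Z=\{\omega+1,\dots,n-1\}$. Draw an edge $p\to p+d$ for each $p\notin Z$. By $(\ast)$, this graph is a union of directed paths, and distinct positions at distance at most $h$ lie on different paths. Thus (9) has probability $2^{-\omega-1}$, and conditionally $x$ is determined by one independent uniform bit per path.

Consider the equations $x_p=x_{p+d'}$ for $p$ in an arc $I$ of $\omega-1$ positions, where $0<d'<n$. Call $p\in I$ *tied* if $p$ and $p+d'$ lie on the same path. If $h$ consecutive positions of $I$ are untied, their equations involve at least $h$ different bits, two in each equation. They then have rank at least $h/2$, and hold with probability at most $n^{-4}$. There are at most $n^2$ choices of $(I,d')$, so this case has total probability at most $n^{-2}$.

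Suppose instead that $I$ has no $h$ consecutive untied positions. Call a tied $p$ *forward* if it precedes $p+d'$ on its path, and *backward* otherwise. A forward position and a backward position cannot be within distance $h$. If they were, translating one of the two path segments by at most $h$ and joining them would give a closed orbit of step $d$ contradicting $(\ast)$. After exchanging the two factors if necessary, all tied positions are therefore forward.

If $d'\ne d$, every tied position avoids both $Z$ and $Z-d$. These arcs are longer than $h$, so they are also avoided by the arc $J$ from the first to the last tied position. Thus $J$ and $J+d$ lie in $[0,\omega]$, which gives
$$\omega+1-2h\le|J|\le\omega+1-\|d\|,$$
a contradiction. If $d'=d$, the equations can hold only when $I$ avoids $0$ and $\omega$. As $I$ contains a position outside $Z$, it equals $[1,\omega-1]$, and we have the original pair. ∎

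**Proof of Theorem 1.** Put $k=\omega$ and $\alpha=n/N$. If $\omega\ge100\log n$, Proposition 1(iii) shows that the difference of exponentials is $(1+O(1/n))n^2/2^{\omega+2}$, so Lemma 9 applies.

Otherwise $n\ge4k$. Proposition 1(iii) gives $\Psi(n,k-1)-\Psi(n,k)\ge n^2/(5N)$, and Proposition 1(i) gives

$$Q(n,k)-Q(n,k-1)=e^{-\Psi(n,k)}-e^{-\Psi(n,k-1)}+O\left(k\alpha e^{-\Psi(n,k)}\right).$$

The main term is at least $c\min(1,n^2/N)e^{-\Psi(n,k)}$. The relative error is therefore $O(k\alpha+k/n)$, and (2) completes the proof. ∎

**Example 1.** Let $n=2^{3t}$ and $\omega=4t$. As $t\to\infty$, a random $n$-periodic sequence has nonlinear complexity $\omega$ with probability

$$(1+o(1))\exp\left(-2^{2t-2}-2^{t-3}-\tfrac1{96}\right).$$

**Remark 1.** In the range $kn=o(2^k)$, the Poisson approximation $Q(n,k)\sim\exp(-n^2/2^{k+2})$ holds for $n\ge4k$ if and only if $k-\frac32\log n\to\infty$. The $j$-th term of (1) is needed once $k\le\frac{j}{j-1}\log n+O(1)$.

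## 5 Enumeration of sequences with a given nonlinear complexity

Let $I_n$ be the number of shift classes of binary sequences with least period $n$, so that $nI_n=2^n+O(2^{n/2})$. Define positive numbers $\varphi_L$ by

$$\sum_{L\ge0}\varphi_Lz^L=\prod_{n\ge1}\left(1+\frac{z^n}{2^n-1}\right)^{I_n}=1+2z+\frac43z^2+\frac{20}{21}z^3+\cdots.$$

**Theorem 2.** Uniformly for $0\le L\le2^\omega/\omega^{100}$, as $\omega\to\infty$,

$$|\mathcal P(2^\omega-L,\omega)|=\left(\varphi_L+O(1/\omega)\right)2^{2^{\omega-1}-\omega}\,e^{-\Psi(L,\omega)}.$$

Moreover, $\varphi_L=1+O((3/4)^L)$.

The proof counts sequences according to the words they omit. Put $k=\omega$ and call a word of length $k$ a *state*. Two states are *conjugate* if they differ only in the first letter [8]. A *walk* moves from state to state by deleting the first letter and appending a letter. A *cycle* is a closed walk with distinct states.

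A set $H$ of states is *balanced* if each word of length $k-1$ is a prefix of as many states of $H$ as it is a suffix of. The complement of a balanced set is balanced. A balanced set containing $r$ conjugate pairs splits into disjoint cycles in exactly $2^r$ ways.

For balanced $H$, let $P$ be the transition matrix on the complement of $H$ that moves to a uniformly chosen successor outside $H$. It is doubly stochastic. Put

$$D(H)=\lim_{t\uparrow1}\frac{\det(I-tP)}{1-t}=\lim_{t\uparrow1}\exp\sum_{m\ge1}\frac{t^m}{m}\left(1-\operatorname{tr}P^m\right).\tag{10}$$

Now choose a uniform permutation $\sigma$ of $L$ positions and put an independent uniform bit at each position. The cycles of $\sigma$ become cyclic words. Let $\mathcal D$ be the event that their $L$ windows carry distinct states, and let $H$ be the set of these states. We say that a walk *meets* a set of states if it contains one of them or a conjugate of one.

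**Lemma 10.** For $0\le L<N$,

$$B(N-L,k)=\frac{2^{N/2}}{N-L}\,\mathbb E[1_{\mathcal D}D(H)].$$

We have $0\le D(H)\le N-L$. If $L\le N/k^2$, then $D(H)=O(k)$.

*Proof.* Fix a balanced $H$ with $L$ states and $r$ conjugate pairs. Its complement has $2^{N/2-L+r}$ decompositions into cycles. Let $\pi$ be the permutation matrix of a uniformly chosen one. The choices at different conjugate pairs are independent, and each alters $\pi$ by a matrix of rank one. The determinant is affine in each choice, so

$$\det(I-tP)=\mathbb E\det(I-t\pi)=\mathbb E\prod_{\gamma\text{ cycle of }\pi}(1-t^{|\gamma|}).\tag{11}$$

Thus $D(H)/(N-L)$ is the probability that $\pi$ is a single cycle. Each $H$ arises from exactly $2^rL!$ of the $2^LL!$ choices of permutation and bits. Summing over $H$ proves the formula and the first bound.

For the last bound, let $a(x)$ and $a'(y)$ be the proportions of $k$-step walks from $x$ and to $y$, respectively, that meet $H$. Each of these functions sums to at most $2(k+1)L$. For $x,y\notin H$, summing over the middle state gives $P^{2k}(x,y)\ge(1-a(x)-a'(y))/N$. By double stochasticity, for $m\ge2k$,

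$$\operatorname{tr}P^m=\sum_{x,y}P^{2k}(x,y)P^{m-2k}(y,x)\ge1-5/k.$$

At $t=1-1/N$, it follows that $\det(I-tP)=O(kN^{-1+5/k})=O(k/N)$. By (11), this determinant is at least $D(H)/(2N)$. ∎

Call a cycle of $\sigma$ *short* if its length is less than $4k$, and *long* otherwise. Let $\mathcal D_0$ be the event that there is no collision among the long cycles. Let $\mathcal A$ be the event that the periodic sequences read from the positions of the short cycles are all different. If the short cycles have lengths $n_i$, put

$$\Delta=1_{\mathcal A}\prod_i(1-2^{-n_i})^{-1}.$$

Then $\Delta\le\prod_{n<4k}(1-2^{-n})^{-I_n}=O(k)$.

**Lemma 11.** Let $L\le N/k^{100}$, and fix $\sigma$ with at most $k^2$ cycles. Conditionally on $\mathcal D_0$, we have $1_{\mathcal D}D(H)=(1+O(k^{-2}))\Delta$ with probability $1-O(k^{-2})$.

The proof is in Appendix C.

**Proof of Theorem 2.** Put $\alpha=L/N$. If $\sigma$ has $s$ cycles, its long cycles contain at least $L-4ks$ positions. Proposition 1 gives

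$$\Pr(\mathcal D_0\mid\sigma)=\exp(-\Psi(L,k)+O(sk\alpha)).$$

Given $\sigma$, the variable $\Delta$ is independent of $\mathcal D_0$. Both $\Delta$ and $D(H)$ are $O(k)$. Hence, for $s\le k^2$, Lemma 11 gives

$$\mathbb E[1_{\mathcal D}D(H)\mid\sigma]=e^{-\Psi(L,k)}\left(\mathbb E[\Delta\mid\sigma]+O(1/k)\right).$$

For $s>k^2$, both sides are $O(k2^se^{-\Psi(L,k)})$. These permutations are negligible, because $\mathbb E[2^s1_{s>k^2}]\le2^{-k^2}\mathbb E4^s=2^{-k^2}\binom{L+3}{3}$.

It remains to evaluate $\mathbb E\Delta$. By the cycle index formula, it is the coefficient of $z^L$ in $F_k(z)/(1-z)$, where

$$F_k(z)=\prod_{n<4k}\left(1+\frac{z^n}{2^n-1}\right)^{I_n}e^{-z^n/n}.$$

On $|z|\le4/3$, the $n$-th factor is $1+O(2^{-n/2}(4/3)^n)$. So $F_k$ converges there, exponentially fast in $k$, to the analytic function $F(z)=(1-z)\sum_L\varphi_Lz^L$. Cauchy's estimate gives $\mathbb E\Delta=\varphi_L+O(e^{-ck})$ and $\varphi_L=F(1)+O((3/4)^L)$. The identity $1-z=\prod_n(1-(z/2)^n)^{I_n}$ shows that

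$$F(z)=\prod_{n\ge1}\left(1+\frac{z^n(1-z^n)}{2^n(2^n-1)}\right)^{I_n},$$

so $F(1)=1$. Finally, $B(N-L,k-1)=0$ because $N-L>N/2$. Lemma 10 and (2) complete the proof. ∎

**Remark 2.** Irregular behaviour of periods at a bounded distance from $2^\omega$ has been noted before; see [1, Section 1]. The point of Theorem 2 is its uniformity as $L$ grows.

**Theorem 3.** As $\omega\to\infty$,

$$\sum_n|\mathcal P(n,\omega)|=(1+O(1/\omega))\sqrt\pi\;2^{2^{\omega-1}-\omega/2}.$$

The same formula holds for the total number of cycles in the de Bruijn graph with $2^\omega$ vertices. If $n$ is the period of a uniformly chosen shift class of complexity $\omega$, then $(2^\omega-n)/2^{(\omega+1)/2}$ converges in distribution to the absolute value of a standard normal variable.

*Proof.* For $L\le N^{0.6}$ we have $\Psi(L,k)=L^2/(4N)+O(N^{-0.2})$, and

$$\sum_{L\le N^{0.6}}\varphi_Le^{-L^2/(4N)}=\sqrt{\pi N}+O(1).$$

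By Theorem 2, this range gives the stated main term and limit law.

For $N^{0.6}<L<N$, Lemma 10 gives $B(N-L,k)\le2^{N/2}\Pr(\mathcal D)$. The permutation $\sigma$ has more than $k^2$ cycles with probability at most $(L+1)2^{-k^2}$. Otherwise, one of its cycles contains a linear word with $\lfloor N^{0.55}\rfloor$ windows. By Proposition 1, this word has no collision with probability at most $\exp(-N^{0.1}/5)$. Hence these values of $L$ are negligible.

This proves the formula for $\sum_nB(n,k)$. The same formula shows that $\sum_nB(n,k-1)$ is negligible in comparison. ∎

## 6 Conclusion

Together with the exact formula of [21], Theorem 1 determines $|\mathcal P(n,\omega)|$ up to a factor $1+o(1)$ whenever $n=o(2^\omega/\omega)$. Theorem 2 does the same when $0\le2^\omega-n\le2^\omega/\omega^{100}$. The first range contains almost all sequences of a given period, and the second contains almost all sequences of a given nonlinear complexity.

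The periods between these two ranges are not covered. For a given $n$, they correspond to about $\log\log n$ of the smallest possible values of $\omega$. The convergence proof of Section 3 does not apply there, and an asymptotic formula in that range remains open.

## Appendix A: Proof of Lemma 6

(i) Let $X$ be the sum of $(-1)^{|F|}$ over the admissible sets $F$ all of whose pairs collide, so that $w(V)=\mathbb EX$. Say that $V$ is *covered* if each of its blocks has a window colliding with another window of $V$. If $V$ is not covered, then $X=0$.

Remove the requirement that $F$ occupies every block by inclusion–exclusion over the $2^v$ subsets of $V$. Each resulting sum is over the connected spanning edge sets of a multigraph on the runs of $V$. By Lemma 4,

$$|X|\le2^v\,\tau\,1_{\{V\text{ covered}\}},\tag{12}$$

where $\tau$ is the number of sets of collisions that form a spanning tree on the runs.

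Suppose that the runs have $v_1,\dots,v_\rho$ blocks. By Cayley's formula, the number of possible trees is at most

$$(2b)^{2(\rho-1)}v^{\rho-2}\prod_iv_i\le C^v(\rho-1)!\,k^{2(\rho-1)}.$$

The runs are independent, so each tree occurs with probability $N^{1-\rho}$.

Fix a tree that occurs, and suppose that $V$ is covered. For each window of the tree, mark its block and the adjacent blocks. This marks at most $6(\rho-1)$ blocks. Select a collision with a window in the first unmarked block of $V$, and mark blocks around its two windows in the same way. This step can be performed $m$ times.

There are at most $2^v(4b^2v)^m$ possible lists of selected collisions. Each selected collision has a window disjoint from all previously used windows. Given the letters outside that window, the collision determines the letters inside it. This remains true if the two windows overlap, since cyclic words have length at least $4k$. Each selected collision therefore contributes a factor $1/N$ to the probability. Combining these estimates with (12) proves (i).

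(ii) Let $y$ be the family of $\rho$ linear words carrying the windows of length $k+1$. Let $x$ be obtained from it by taking sums of adjacent letters [11]. Then $x$ is uniform, and given $x$, the family $y$ is uniform among $2^\rho$ choices that differ by complementing words. Two windows of $x$ collide exactly when the corresponding windows of $y$ are equal or complementary. Write $X$ and $X'$ for the sums above, formed from $x$ and $y$.

Call $x$ *consistent* if, for some choice of $y$, all collisions of $x$ are collisions of $y$. In that case, each admissible set of collisions of $x$ holds for exactly two choices of $y$. Hence $2^{\rho-1}\mathbb E[X'\mid x]=X$.

For any $x$, each spanning tree of collisions of $x$ holds for exactly two choices of $y$. By (12), the difference in (ii) is therefore at most

$$2^{v+1}N^{1-\rho}\sum_T\Pr(x\text{ inconsistent},\ V\text{ covered in }x\mid T\text{ holds in }y),$$

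where $T$ runs over the possible trees.

If $x$ is inconsistent, two windows of $y$ are complementary. There are at most $(2bv)^2$ pairs of windows, and by Lemma 2 each is complementary with conditional probability at most $1/N$. Mark the blocks around this pair as well as those around $T$, and select $m'$ further collisions of $x$ as before. Each leaves at most two values for a new window of $y$, so it contributes at most $1/N$. This proves (ii). ∎

## Appendix B: Proof of Lemma 8

Here constants may depend on $j$, and $O^*$ also hides powers of $k$. Take $b=k$ and $j$ linear words with $\ell=k^{j+1}$ windows each. For a set $S$ of these words, let $Q_S$ be the probability that there is no collision among them. We evaluate

$$\kappa=\sum_S(-1)^{j-|S|}\ln Q_S$$

in two ways.

**Step 1: Clusters.** The quantity $\kappa$ is the sum of $\phi(\mathcal C)$ over the clusters with blocks in all $j$ words. These have order at least $j-1$. By (3) with $z=\xi_0/\xi$, those of larger order, of size greater than $k$, or containing a nonregular polymer contribute $O(\xi^{j-1})$, where $\xi=j\ell k/N$. The union of any other cluster has one run in each word. Counting placements and using (6), we get $\kappa=j!(\ell/k)^jg_j+O(\xi^{j-1})$. Thus

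$$\frac{N^{j-1}\kappa}{j!\,\ell^j}=-a_j(k,k)+o(1).\tag{13}$$

**Step 2: Reduction to 2-connected graphs.** This is Mayer's argument [13]. For a graph $G$ on some of the words, let $q(G)$ be the probability that the two words of each edge have a collision, given that no word collides with itself. Then

$$Q_S\Big/\prod_{i\in S}Q_{\{i\}}=\sum_{G\text{ on }S}(-1)^{|G|}q(G),$$

and $q$ is multiplicative over connected components.

An *alignment* writes the words as rows with given relative offsets. It *realizes* $G$ if the two rows of each edge agree on $k$ consecutive columns. For connected $G$ with $i$ vertices, let $q^\circ(G)$ be the expected number of alignments realizing $G$.

A spanning tree of collisions has probability $N^{1-i}$ and determines an alignment. By Lemma 2, any further collision that does not respect this alignment costs another factor $1/N$. Hence

$$q(G)=q^\circ(G)+O^*(N^{-i}),\qquad q^\circ(G)=O^*(N^{1-i}).$$

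For a fixed alignment, realizing $G$ is invariant under adding the same binary vector to all rows. Conditioning on the row at a cut vertex therefore shows that $q^\circ$ is multiplicative over the maximal 2-connected subgraphs of $G$.

In the Taylor expansion of $\kappa$, only monomials whose graphs together connect all $j$ words survive. We may thus replace $q$ by $q^\circ$ at a cost $O^*(N^{-j})$. Regard the values $(-1)^{|G|}q^\circ(G)$ for 2-connected $G$ as variables $Y_G$. A surviving monomial is $O^*(N^{-j})$ unless its graphs are glued in a tree-like way at single vertices. For such a monomial, setting all other variables to zero turns the sum over graphs into $\prod(1+Y_G)$, whose logarithm has no mixed terms. Consequently,

$$\kappa=\sum_{G\text{ 2-connected on }\{1,\dots,j\}}(-1)^{|G|}q^\circ(G)+O^*(N^{-j}).\tag{14}$$

**Step 3: Evaluation of $q^\circ(G)$.** Let $G$ be as in (14). Fix an alignment and, for each edge $e$, a starting column $t_e$ for its collision. Put $T=\max t_e-\min t_e$.

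The columns in one residue class modulo $k$ partition the edges, according to which of these columns their windows cover. The ranks of the letter equations in these columns add up to at least $j-1$. If the partition has more than one part, they add up to at least $j$, because $G$ is 2-connected. This happens for at least $\min(T,k)$ residue classes. So the chosen collisions have probability at most

$$N^{1-j}2^{-\min(T,k)}.\tag{15}$$

In particular, $q^\circ(G)=O(\ell^jN^{1-j})$.

Discard the event that $G$ is realized and two aligned collisions along its edges start more than $k/2$ columns apart. By (15), or directly if $j=2$, this changes the counts below by $O^*(N^{3/4-j})$.

Outside this event, $G$ is realized exactly when there is an interval of $k-d$ columns, with $|d|\le k/2$, such that

- the interval is maximal with all $j$ rows agreeing on it, and
- for each edge, it extends to an agreement of length at least $k$.

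The interval is unique. Indeed, two such intervals would be separated by a disagreement along some edge, and that edge would have two disjoint collisions.

By (15), intervals within $2k$ of an end of a word contribute $O(k\ell^{j-1}N^{1-j})$. For each $d$, there are $(1+O(k/\ell))\ell^j$ other ways to locate the interval in the words. Each has probability $2^{-(j-1)(k-d)}p_G(d)$, where the $u_i$ and $v_i$ of Definition 2 are read outwards from the interval. Therefore

$$\frac{N^{j-1}q^\circ(G)}{\ell^j}=(1+o(1))\sum_{|d|\le k/2}2^{(j-1)d}p_G(d)+o(1).$$

The left side is bounded, so $R(G)$ converges and is its limit. Now (13) and (14) give $a_j(k,k)\to a_j$.

**Step 4: The first coefficients.** The terms with $d\le0$ contribute $1-2^{1-j}$ to every $R(G)$. For $d\ge1$, let $G_d$ be the graph of pairs with $l_e+r_e\ge d$. The first letters of the $u_i$ and of the $v_i$ define two nontrivial bipartitions. Some pair is separated by both, so $G_d$ is not complete. This gives $a_2=\frac12\cdot\frac12=\frac14$ and $a_3=\frac16\cdot\frac34=\frac18$.

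For $j=4$, the sum of $(-1)^{|G|}$ over the 2-connected spanning subgraphs is $-2$ for $K_4$, $0$ for $K_4$ minus an edge, and $1$ for a 4-cycle. Suppose that $G_d$ is the cycle $1234$. If one bipartition were $123|4$, the other would be $134|2$, and the edges $12$ and $23$ would force the edge $13$. By symmetry, the bipartitions are therefore two different pairings, and each pair agrees on at least $d$ letters. There are six choices, each of probability $2^{-4d-2}$. Hence

$$a_4=\frac1{24}\left(2\cdot\frac78-6\sum_{d\ge1}2^{-d-2}\right)=\frac1{96}.\qquad∎$$

## Appendix C: Proof of Lemma 11

All probabilities are conditional on $\sigma$ and $\mathcal D_0$, and $\alpha=L/N\le k^{-100}$. Let $H_s$ and $H_l$ be the sets of states on the short and long cycles. The short cycles have at most $4k^3$ positions, and their letters are still independent and uniform.

On $\mathcal D$, extend $P$ by zeros to all states. For a walk $\gamma$, let $W(\gamma)$ be the product of $2P(x,y)$ over its steps $x\to y$. If $\gamma$ has at least one step and contains a state of $H$, then $W(\gamma)=0$. Otherwise $W(\gamma)=2^f$, where $f$ is the number of *contacts*, that is, steps from a state whose conjugate lies in $H$.

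**Step 1: Short cycles.** By Lemma 1 and Proposition 1(ii), the following hold with probability $1-O(k^{-90})$:

(a) Two sequences read from short cycles that agree in their first $\lfloor k/2\rfloor$ terms are identical.

(b) $H_s\cap H_l=\emptyset$.

If $\mathcal A$ fails, both sides in Lemma 11 vanish. Assume $\mathcal A$, (a) and (b). Then $\mathcal D$ holds.

On a walk avoiding $H$, contacts with $H_s$ are more than $k/3$ steps apart. To see this, suppose that two are $e\le k/3$ steps apart. The last $k-1$ letters of the two states begin the sequences at some positions $p,p'$ of short cycles. The sequences at $\sigma^ep$ and $p'$ agree in $k-1-e$ terms, so $p'=\sigma^ep$. The walk then contains the state at $p$, a contradiction.

**Step 2: Long cycles.** Fix a walk $\gamma$ with at most $2k$ steps. Consider the windows of long cycles that carry a state of $\gamma$ or a conjugate of one. Let $\nu$ be the largest number of pairwise disjoint windows among them. Proposition 1(ii) gives $\Pr(\nu\ge i)\le(Ck\alpha)^i$.

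If $\gamma$ avoids $H_l$, let $\beta$ be the number of distinct states at which it has a contact with $H_l$. Otherwise put $\beta=0$. All the windows considered, together with their next letters, lie in $\nu$ factors of length at most $3k$. Each contact gives a word of length $k-1$ that is followed by different letters in $\gamma$ and in one of these factors. Apply Lemma 3 to the concatenation of the word of $\gamma$ with each factor. This gives $\beta\le4\nu\log k$, and hence

$$\mathbb E\left[2^{18\beta}1_{\nu\ge1}\right]=O(k^{73}\alpha)=O(k^{-27}).\tag{16}$$

We may now also assume the following.

(c) Every cycle of length $m\le2k$ has $W\le2^{m/5}$. Every walk with distinct states and at most $k$ steps has $W\le2^{k/5}$.

Indeed, by Step 1 a violation requires $\beta\ge m/6$ or $\beta\ge k/6$, respectively. There are at most $2^m$ cycles of length $m$ and at most $2N^2$ such walks. By (16) and Markov's inequality, the total probability of a violation is $O(k^{-27})$.

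By erasing cycles, (c) implies $W\le2^{m/5}$ for all closed walks of length $m\le2k$, and $W\le N^{2/5}$ for all $k$-step walks. Let $\mathcal G$ be the event that $\mathcal A$ and (a)–(c) hold.

**Step 3: Large powers of $P$.** Let $U$ have entries $1/(N-L)$ on pairs of states outside $H$, and zeros elsewhere. Let $\eta$ be the Hilbert–Schmidt norm of $P^k-U$. There is exactly one $k$-step walk $\gamma$ from $x$ to $y$, and $P^k(x,y)=W(\gamma)/N$. So $\eta^2$ is at most twice the average of $(W-1)^2$ over these walks, plus $O(\alpha)$.

A proportion $O(k^4/N)$ of the walks repeat a state or meet $H_s$. On $\mathcal G$, these have $(W-1)^2\le N^{4/5}$. Every other walk has $|W-1|\le2^\beta1_{\nu\ge1}$. Thus (16) gives $\mathbb E[\eta^21_{\mathcal G}]=O(k^{-27})$.

Since $PU=UP=U$ and $P$ has operator norm at most $1$,

$$|\operatorname{tr}P^m-1|\le\eta^{\lfloor m/k\rfloor}\qquad(m\ge2k).\tag{17}$$

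**Step 4: Small powers of $P$.** For $m<2k$, the trace of $P^m$ is the average of $W$ over the $2^m$ closed walks of length $m$ with a marked start. Exactly $\sum_{n_i\mid m}n_i$ of them run around a short cycle of $\sigma$, and these have $W=0$. On $\mathcal G$, the others fall into three classes.

- Those meeting $H_s$ have expected proportion $O(k^4/N)$ by Lemma 1, and satisfy $|W-1|\le N^{2/5}$.
- Of the rest, those that are not cycles have proportion at most $2^{1-m/2}+m^2/N=O(k^22^{-m/2})$, again by Lemma 1. They satisfy $|W-1|\le2^{m/5}1_{\nu\ge1}$, and $\Pr(\nu\ge1)=O(k\alpha)$.
- All remaining walks satisfy $|W-1|\le2^\beta1_{\nu\ge1}$.

Hence

$$\mathbb E\left[1_{\mathcal G}\left|\operatorname{tr}P^m-1+2^{-m}\sum_{n_i\mid m}n_i\right|\right]=O(k^{-27}).$$

By Markov's inequality, outside a part of $\mathcal G$ of probability $O(k^{-2})$, both $\eta$ and the sum of these errors over $m<2k$ are at most $k^{-2}$. Then (10) and (17) give

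$$\ln D(H)=\sum_{m<2k}\frac{2^{-m}}m\sum_{n_i\mid m}n_i+O(k^{-2})=\ln\Delta+O(k^{-2}).\qquad∎$$

## References

[1] R. Arratia, E. R. Canfield and A. W. Hales. Random feedback shift registers and the limit distribution for largest cycle lengths. *Combin. Probab. Comput.*, 32: 559–593, 2023.

[2] T. van Aardenne-Ehrenfest and N. G. de Bruijn. Circuits and trees in oriented linear graphs. *Simon Stevin*, 28: 203–217, 1951.

[3] P. R. Bryant and J. Christensen. The enumeration of shift register sequences. *J. Combin. Theory Ser. A*, 35: 154–172, 1983.

[4] N. G. de Bruijn. A combinatorial problem. *Proc. Kon. Ned. Akad. Wetensch.*, 49: 758–764, 1946.

[5] D. Coppersmith, R. C. Rhoades and J. M. VanderKam. Counting De Bruijn sequences as perturbations of linear recursions. arXiv:1705.07835, 2017. The matrix-tree method goes back to [2].

[6] O. Elishco, R. Gabrys, E. Yaakobi and M. Médard. Repeat-free codes. *IEEE Trans. Inf. Theory*, 67(9): 5749–5764, 2021.

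[7] D. Erdmann and S. Murphy. An approximate distribution for the maximum order complexity. *Des. Codes Cryptogr.*, 10(3): 325–339, 1997.

[8] S. W. Golomb. *Shift Register Sequences*, 3rd ed. World Scientific, 2017.

[9] C. J. A. Jansen and D. E. Boekee. The shortest feedback shift register that can generate a given sequence. In *CRYPTO 1989*, 90–99. Springer.

[10] R. Kotecký and D. Preiss. Cluster expansion for abstract polymer models. *Comm. Math. Phys.*, 103: 491–498, 1986.

[11] A. Lempel. On a homomorphism of the de Bruijn graph and its applications to the design of feedback shift registers. *IEEE Trans. Comput.*, C-19: 1204–1209, 1970.

[12] U. M. Maurer. Asymptotically-tight bounds on the number of cycles in generalized de Bruijn–Good graphs. *Discrete Appl. Math.*, 37/38: 421–436, 1992.

[13] J. E. Mayer and M. G. Mayer. *Statistical Mechanics*. Wiley, 1940.

[14] F. Mousset, A. Noever, K. Panagiotou and W. Samotij. On the probability of nonexistence in binomial subsets. *Ann. Probab.*, 48: 493–525, 2020.

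[15] O. Penrose. Convergence of fugacity expansions for classical systems. In *Statistical Mechanics: Foundations and Applications*, 101–109. Benjamin, 1967.

[16] T. Ransford. *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.

[17] Z. Sun, X. Zeng, C. Li and T. Helleseth. Investigations on periodic sequences with maximum nonlinear complexity. *IEEE Trans. Inf. Theory*, 63(10): 6188–6198, 2017.

[18] D. Ueltschi. Cluster expansions and correlation functions. *Moscow Math. J.*, 4: 511–522, 2004.

[19] Z.-X. Wan, R.-H. Xiong and M.-A. Yu. On the number of cycles of short length in the de Bruijn–Good graph $G_n$. *Discrete Math.*, 62: 85–98, 1986.

[20] Z. Xiao, X. Zeng, C. Li and Y. Jiang. Binary sequences with period $N$ and nonlinear complexity $N-2$. *Cryptogr. Commun.*, 11(4): 735–757, 2019.

[21] Q. Yuan, C. Li and X. Zeng. The structure and enumeration of periodic binary sequences with high nonlinear complexity. arXiv:2602.01134, 2026.

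[22] A. M. Zubkov and V. G. Mikhailov. Limit distributions of random variables associated with long duplications in a sequence of independent trials. *Theory Probab. Appl.*, 19: 172–179, 1974.
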